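\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Oo}{\mathscr O}
\newcommand{\Ll}{\mathscr L}
\newcommand{\Nn}{\mathscr N}
\newcommand{\Ee}{\mathscr E}
\newcommand{\Ii}{\mathscr I}
\newcommand{\Hh}{\mathrm H}
\newcommand{\E}{\mathrm E}
\newcommand{\F}{\mathrm F}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{\mathrm{RHom}}
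\newcommand{\send}{\mathscr{E}\!\mathit{nd}}

\title{Non-formal Lagrangian branes in hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a Lagrangian submanifold of a projective hyperk\"ahler manifold $X$. Mladenov proved that the derived endomorphism algebra of $K_L^{1/2}$ is formal and asked about the other powers of $K_L$, such as $\Oo_L$. We answer this in the negative. For infinitely many $n$, we exhibit Lagrangians in manifolds of $\mathrm{K3}^{[n]}$-type and of generalised Kummer type on which $1/2$ is the only exponent giving a formal algebra. In these examples $\Ext^3_X(\Oo_L,\Oo_L)$ is strictly smaller than $\Hh^3(L,\C)$.

The proof rests on a formula for the entire second differential of the local-to-global $\Ext$ spectral sequence of a line bundle on a smooth subvariety.
\end{abstract}

\tableofcontents

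\section{Introduction}

Let $(X,\sigma)$ be a projective hyperk\"ahler manifold and let $i:L\hookrightarrow X$ be a Lagrangian submanifold. This paper compares the derived endomorphism algebras of line bundles on $L$, viewed as sheaves on $X$, with the cohomology of $L$.

\subsection{Powers of the canonical bundle}

The symplectic form identifies the normal bundle of $L$ with $\Omega^1_L$. For a line bundle $\Ll$ on $L$, the local-to-global spectral sequence therefore reads
\begin{equation}\label{ss}
\E_2^{p,q}=\Hh^p(L,\Omega_L^q)\Rightarrow\Ext_X^{p+q}(i_*\Ll,i_*\Ll).
\end{equation}
Its second page is the cohomology of $L$, whose de Rham algebra is formal. Mladenov \cite[Introduction]{Mla24} asks whether the differential graded (dg) algebra $\RHom_X(i_*\Ll,i_*\Ll)$ is formal too when $\Ll$ is a rational power of the canonical bundle $K_L$, for instance $\Oo_L$. He proves that it is when $\Ll$ is a square root of $K_L$. Our main result is that no other exponent works in general.

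\begin{theorem}[Theorem \ref{mainproof}]\label{main}
Let $r\ge2$. Let $n=r^2(g-1)+1$ with $g\ge2$, respectively $n=r^2(g-1)-1$ with $g\ge6$. There exist a projective hyperk\"ahler manifold $X$ of dimension $2n$, of $\mathrm{K3}^{[n]}$-type, respectively of generalised Kummer type, and a connected spin Lagrangian submanifold $i:L\hookrightarrow X$ with the following property. If $\Ll$ is a line bundle on $L$ with $c_1(\Ll)=s\,c_1(K_L)$ in $\Hh^2(L,\Q)$, then the following are equivalent:
\begin{enumerate}
\item The dg algebra $\RHom_X(i_*\Ll,i_*\Ll)$ is formal.
\item The spectral sequence \eqref{ss} degenerates on the second page.
\item The space $\Ext^3_X(i_*\Ll,i_*\Ll)$ has dimension $b_3(L)$.
\item $s=1/2$.
\end{enumerate}
\end{theorem}

Taking $s=0$, we obtain:

\begin{corollary}\label{maincor}
For these Lagrangians, $\RHom_X(\Oo_L,\Oo_L)$ is not formal and $\Ext_X^\bullet(\Oo_L,\Oo_L)$ is not isomorphic to $\Hh^\bullet(L,\C)$, even as a vector space.
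\end{corollary}

The second assertion contradicts a degeneration theorem stated in \cite{Mla19}. We explain the discrepancy in \S\ref{contextdeg}.

\subsection{The second differential}

The exponent $1/2$ is singled out by a formula which needs no symplectic form. Let $Z$ be a smooth subvariety of a smooth variety, with normal bundle $\Nn$. Write
\[
\delta:\Hh^p(Z,\Omega_Z^1)\to\Hh^{p+1}(Z,\Nn^\vee)
\]
for the connecting map of the conormal sequence.

\begin{theorem}[Theorem \ref{d2proof}]\label{d2}
Let $i:Z\hookrightarrow X$ be a closed embedding of smooth quasi-projective complex varieties and let $\Ll$ be a line bundle on $Z$. The differential
\[
\dd_2:\Hh^p(Z,\wedge^q\Nn)\to\Hh^{p+2}(Z,\wedge^{q-1}\Nn)
\]
of the local-to-global spectral sequence of $i_*\Ll$ is, up to a sign depending only on $p$ and $q$, the contraction with
\[
\delta\left(c_1(\Ll)-\tfrac12c_1(\Nn)\right)\in\Hh^2(Z,\Nn^\vee).
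\]
\end{theorem}

\subsection{Moduli of bundles on a curve}

Our examples are classical varieties. Let $C$ be a smooth curve on a K3 surface $S$. The moduli space $L$ of stable bundles on $C$ of coprime rank $r\ge2$ and degree $d$ is a Lagrangian in a moduli space $X$ of sheaves on $S$, cf.\ \cite{DEL97}. Up to an \'etale cover, $L$ is the product of a Fano manifold $Y$ and the Jacobian $J$ of $C$.

The class $c_1(L)$ comes from $Y$, whereas an ample class of $X$ has components on both factors. Since $\delta$ kills the latter class, we can trade $c_1(L)$ for a polarisation of $J$ in Theorem \ref{d2}. This turns $\dd_2$ into the infinitesimal variation of Hodge structure obtained by moving $C$ in $S$, which is non-zero on $\Hh^3(Y)\cong\Hh^1(C)$. The symmetry of the Donagi--Markman cubic then produces a non-zero matric Massey product in $\Ext^4$. In the smallest case we compute all the $\Ext$ groups.

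\begin{proposition}[Proposition \ref{smallproof}]
There is a Lagrangian $L$ in a projective manifold $X$ of $\mathrm{K3}^{[5]}$-type such that
\begin{align*}
\sum_k b_k(L)\,t^k&=(1+t)^4(1+t^2+4t^3+t^4+t^6),\\
\sum_k\dim\Ext_X^k(\Oo_L,\Oo_L)\,t^k&=(1+t)^4(1+t^2+2t^3+t^4+t^6).
\end{align*}
\end{proposition}

We do not know whether Corollary \ref{maincor} has an analogue with $\dim X<10$.

\subsection{Context}

\subsubsection{Formality for sheaves on hyperk\"ahler manifolds}

Kaledin and Lehn \cite{KL07} conjectured that polystable sheaves on K3 surfaces have formal derived endomorphism algebras. This was proved by Budur and Zhang \cite{BZ19}; see also \cite{BMM21}. In higher dimensions, formality is known for projectively hyperholomorphic bundles \cite{MO22}, for stable atomic bundles and certain line bundles on atomic Lagrangians \cite{Bec22}, and for square roots of canonical bundles of Lagrangians \cite{Mla24}. The last result is proved by deformation quantisation and Kaledin's theorem on formality in families. It matches the formality of the Floer algebra of a holomorphic Lagrangian \cite{SV19}.

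In \cite{Mla24} the square root is needed in order to quantise. Theorem \ref{main} shows that it is needed for the conclusion as well. The sheaf $\Oo_L$ in our examples is stable and has unobstructed deformations (Remark \ref{unobstructed}), so these two properties do not suffice for formality.

\subsubsection{Degeneration}\label{contextdeg}

Leung \cite{Leu02} obtained an isomorphism $\Ext_X^\bullet(\Oo_L,\Oo_L)\cong\Hh^\bullet(L,\C)$ under an additional hypothesis on $L$; for the case of a split conormal sequence see \cite{LXY26}. The degeneration of \eqref{ss} appears as a hypothesis in \cite{BC26}. For general subvarieties, the differentials were studied by Katz and Sharpe \cite{KS02}, and the underlying complex of sheaves by Arinkin and C\u ald\u araru \cite{AC12}. The row $q=1$ of $\dd_2$ is computed in \cite{Mla19}. The differentials that matter for us leave the row $q=2$.

It is stated in \cite[Theorem 2.1.5]{Mla19} that \eqref{ss} degenerates as soon as $\dd_2$ kills a K\"ahler class $\omega$. Degeneration for all rational powers of $K_L$ is deduced from this. In our examples $\dd_2\omega=0$ and $\dd_2\neq0$, so these statements fail. The argument there writes $\dd_2x=x'+\omega x''$ for a primitive class $x$ of degree $k$, with $x'$ and $x''$ primitive, and concludes that $x''=0$. However, commutation with $\omega$ only gives $\omega^{n-k+2}x''=0$, where $n=\dim L$, and this holds for every primitive class of degree $k-1$. These comments refer to the arXiv version of \cite{Mla19}. They do not affect the theorems of \cite{Mla24} on $K_L^{1/2}$, which are proved independently.

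\subsection{Plan}

In \S\ref{sec1} we set up a filtered model for the derived endomorphism algebra and prove Theorem \ref{d2}. In \S\ref{sec2} we relate $\delta$ to variations of Hodge structure, construct our Lagrangians and describe their cohomology. In \S\ref{sec3} we compute the second page and the Massey product, and deduce Theorem \ref{main}.

We work over $\C$. A dg algebra is formal if it is connected to its cohomology by a zigzag of quasi-isomorphisms of dg algebras. Whenever a first Chern class is regarded as an element of $\Hh^1(\Omega^1)$, it is normalised to be the Atiyah class. The symbol $\pm$ stands for a sign which depends only on the degrees involved.

\section{The local-to-global spectral sequence}\label{sec1}

Throughout this section, $i:Z\hookrightarrow X$ is a closed embedding of smooth quasi-projective varieties, with codimension $c$, ideal sheaf $\Ii$ and normal bundle $\Nn$. We let $\Ll$ be a line bundle on $Z$.

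\subsection{A filtered model}\label{model}

Choose a bounded locally free resolution $(P,\dd_P)$ of $i_*\Ll$. The cohomology of the sheaf of dg algebras $\send(P)$ is the exterior algebra $\wedge^\bullet\Nn$. We normalise this identification as follows. If $v$ is a local vector field on $X$ and $\nabla$ is a local connection on $P$, then the image of $v$ in $\Nn$ corresponds to the class of $[\nabla_v,\dd_P]$. For the Koszul complex on local equations $y_1,\dots,y_c$ of $Z$, with differential $\sum y_j\iota_j$, this cocycle is $\sum v(y_j)\iota_j$.

Fix a finite affine open cover of $X$ and let $A$ be the \v Cech complex of $\send(P)$. It is a dg algebra representing $\RHom_X(i_*\Ll,i_*\Ll)$. Let $\F_qA\subset A$ be the \v Cech complex of the canonical truncation $\tau^{\le q}\send(P)$. Then $\F_qA\cdot\F_{q'}A\subset\F_{q+q'}A$, the complex $\F_{-1}A$ is acyclic, and
\[
\Hh^{p+q}(\F_qA/\F_{q-1}A)=\Hh^p(Z,\wedge^q\Nn)=:\E_2^{p,q}.
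\]
In particular, $\F_0A$ is a dg subalgebra with cohomology $\Hh^\bullet(Z,\Oo_Z)$.

This filtration gives the local-to-global spectral sequence, with differentials $\dd_k:\E_k^{p,q}\to\E_k^{p+k,q-k+1}$. The first of them is the connecting map of
\[
0\to\F_{q-1}A/\F_{q-2}A\to\F_qA/\F_{q-2}A\to\F_qA/\F_{q-1}A\to0.
\]
We write it as $\dd_2^{\Ll}$ when $\Ll$ varies. The spectral sequence is multiplicative, and the product on $\E_2$ is the cup product up to sign.

\begin{definition}
We denote by $\F_\bullet\Hh(A)$ the induced filtration on cohomology. The symbol of an element of $\F_q\Hh^{p+q}(A)$ is its image in $\E_\infty^{p,q}$.
\end{definition}

\subsection{Obstruction classes}

Consider the perfect complex
\[
Q(\Ll)=\mathbf Li^*i_*\Ll\otimes\Ll^{-1}
\]
on $Z$, with cohomology sheaves $\mathscr H^{-q}Q(\Ll)=\wedge^q\Nn^\vee$. By adjunction, $\send(P)\simeq i_*Q(\Ll)^\vee$ in the derived category. Thus our spectral sequence is the hypercohomology spectral sequence of $Q(\Ll)^\vee$. The Koszul complex shows that the two resulting identifications of the $q$-th cohomology sheaf with $\wedge^q\Nn$ agree up to a sign depending only on $q$.

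The next lemma is due to Arinkin--C\u ald\u araru \cite{AC12} and Huybrechts--Thomas \cite{HT10}. We include a short proof.

\begin{lemma}\label{obstruction}
In the hypercohomology spectral sequence of $Q(\Ll)$, the second differential sends $1\in\Hh^0(Z,\Oo_Z)$ to $\pm\delta(c_1(\Ll))\in\Hh^2(Z,\Nn^\vee)$.
\end{lemma}

\begin{proof}
Choose a surjection $\pi:G\to i_*\Ll$, where $G$ is a direct sum of extensions by zero of structure sheaves of open subsets of $X$. Let $R$ be its kernel. Since $G$ is flat, $\tau^{\ge-1}\mathbf Li^*i_*\Ll$ is the complex $R/\Ii R\to G/\Ii G$. So the image of $1$ is, up to sign, the Yoneda class of
\begin{equation}\label{yoneda1}
0\to\Nn^\vee\otimes\Ll\to R/\Ii R\to G/\Ii G\to\Ll\to0.
\end{equation}
On the other hand, $\delta(c_1(\Ll))$ is, up to sign, the class of
\begin{equation}\label{yoneda2}
0\to\Nn^\vee\otimes\Ll\to\Omega^1_X|_Z\otimes\Ll\to J^1\Ll\to\Ll\to0,
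\end{equation}
obtained by splicing the conormal sequence with the jet sequence of $\Ll$.

Let $\nabla$ be the trivial connection on $G$ and put $\theta=(1\otimes\pi)\nabla:G\to\Omega_X^1|_Z\otimes\Ll$. We have $\theta(fx)=f\theta(x)+\dd f\otimes\pi(x)$. Hence the maps
\[
R/\Ii R\to\Omega^1_X|_Z\otimes\Ll,\quad x\mapsto-\theta(x),\qquad
G/\Ii G\to J^1\Ll,\quad x\mapsto j^1(\pi x)-\theta(x)|_Z
\]
are well defined and $\Oo_Z$-linear. They form a morphism from \eqref{yoneda1} to \eqref{yoneda2} which is $-1$ on the first term and $1$ on the last.
\end{proof}

\subsection{Twisting and duality}

For $\beta\in\Hh^2(Z,\Nn^\vee)$, we write $\iota(\beta):\E_2^{p,q}\to\E_2^{p+2,q-1}$ for the contraction with $\beta$. We first show that $\dd_2^\Ll$ is an affine function of $c_1(\Ll)$.

\begin{proposition}\label{twist}
There are signs $\varepsilon=\varepsilon(p,q)$, independent of $\Ll$, such that on $\E_2^{p,q}$ we have
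\[
\dd_2^\Ll=\dd_2^{\Oo_Z}+\varepsilon\,\iota\big(\delta(c_1(\Ll))\big).
\]
\end{proposition}

\begin{proof}
Applying $\mathbf Li^*$ to the multiplication $i_*\Ll\otimes^{\mathbf L}i_*\Oo_Z\to i_*\Ll$ gives a morphism
\[
Q(\Ll)\otimes^{\mathbf L}Q(\Oo_Z)\to Q(\Ll).
\]
After trivialising $\Ll$ locally, this is the product of the Koszul algebra. So it induces the wedge product on cohomology sheaves. Its transpose
\[
Q(\Ll)\otimes^{\mathbf L}Q(\Ll)^\vee\to Q(\Oo_Z)^\vee
\]
therefore induces the contractions $\wedge^a\Nn^\vee\otimes\wedge^q\Nn\to\wedge^{q-a}\Nn$ up to sign, and the section $1$ acts as the identity. We get a pairing of hypercohomology spectral sequences. For $x\in\E_2^{p,q}$, the Leibniz rule gives
\[
\dd_2^{\Oo_Z}(x)=\dd_2^{\Oo_Z}(1\cdot x)=\dd_2(1)\cdot x+\dd_2^\Ll(x).
\]
Now apply Lemma \ref{obstruction}.
\end{proof}

Grothendieck duality tells us where this affine function vanishes.

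\begin{proposition}\label{duality}
Let $\Ll'=\det\Nn\otimes\Ll^{-1}$. Then $\dd_2^{\Ll'}=-\dd_2^\Ll$.
\end{proposition}

\begin{proof}
The complex $P^\vee[c]$ resolves $i_*\Ll'$. The isomorphism of dg algebras $\send(P^\vee)\cong\send(P^\vee[c])$ takes $\dd_{P^\vee}$ to $\dd_{P^\vee[c]}$, so it respects the normalisation of \S\ref{model}. We may thus ignore the shift.

Let $T:\send(P)\to\send(P^\vee)$ be the transposition, given by $(Tf)(\lambda)=(-1)^{|f||\lambda|}\lambda\circ f$. It satisfies
\[
T(ff')=(-1)^{|f||f'|}T(f')T(f),\qquad T(\dd_P)=-\dd_{P^\vee}.
\]
It follows that $T$ is an isomorphism of complexes. Using dual connections, it also follows that $T[\nabla_v,\dd_P]=-[\nabla_v,\dd_{P^\vee}]$. So $T$ acts on $\Nn$ by $-1$. As $\wedge^\bullet\Nn$ is graded commutative, $T$ acts on $\wedge^q\Nn$ by $(-1)^q$. Since $T$ induces an isomorphism of spectral sequences, we have $(-1)^q\dd_2^{\Ll'}=(-1)^{q-1}\dd_2^\Ll$ on $\E_2^{p,q}$.
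\end{proof}

\begin{theorem}\label{d2proof}
On $\E_2^{p,q}$ we have $\dd_2^\Ll=\varepsilon\,\iota\left(\delta\left(c_1(\Ll)-\tfrac12c_1(\Nn)\right)\right)$.
\end{theorem}

\begin{proof}
Propositions \ref{duality} and \ref{twist} give
\[
-\dd_2^{\Oo_Z}=\dd_2^{\det\Nn}=\dd_2^{\Oo_Z}+\varepsilon\,\iota\big(\delta(c_1(\Nn))\big).
\]
Solve for $\dd_2^{\Oo_Z}$ and substitute into Proposition \ref{twist}.
\end{proof}

\section{Lagrangians and variations of Hodge structure}\label{sec2}

\subsection{Kodaira--Spencer operators}\label{ks}

Let $L$ be a Lagrangian submanifold of a projective holomorphic symplectic manifold $(X,\sigma)$. The form $\sigma$ identifies the normal sequence
\[
0\to T_L\to T_X|_L\to\Nn\to0
\]
with the conormal sequence. Thus $\Nn=\Omega^1_L$, $\det\Nn=K_L$, and $\delta$ becomes the connecting map $\Hh^p(L,\Nn)\to\Hh^{p+1}(L,T_L)$. We regard $\E_2^{p,q}=\Hh^p(L,\Omega_L^q)$ as a summand of $\Hh^{p+q}(L,\C)$, and put
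\[
V=\Hh^1(L,\Oo_L),\qquad\overline V=\Hh^0(L,\Omega^1_L).
\]

\begin{definition}
For $a\in\overline V$, the Kodaira--Spencer operator $\mu_a$ is the degree zero derivation of $\Hh^\bullet(L,\C)$ given by contraction with $\delta(a)\in\Hh^1(L,T_L)$. It maps $\Hh^p(L,\Omega_L^q)$ to $\Hh^{p+1}(L,\Omega_L^{q-1})$.
\end{definition}

Suppose that $a$ is the normal vector field of a smooth family of submanifolds of $X$ through $L$. Then $\delta(a)$ is the Kodaira--Spencer class of the family. By Griffiths \cite{Gri68}, $\mu_a$ is therefore, up to sign, the associated graded of the Gauss--Manin connection for the Hodge filtration.

Part (2) of the next lemma is the symmetry of the cubic of Donagi and Markman \cite{DM96}.

\begin{lemma}\label{kslemma}
\begin{enumerate}
\item If $\omega\in\Hh^1(L,\Omega^1_L)$ is restricted from $X$, then $\delta(\omega)=0$.
\item For $a,a'\in\overline V$, we have $\mu_aa'=\mu_{a'}a$ in $V$.
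\item For $u\in V$, $a\in\overline V$ and $x\in\E_2^{p,q}$, we have $\iota(\delta(ua))x=\pm u\,\mu_ax$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the class $\omega$ lifts to $\Hh^1(L,\Omega^1_X|_L)$. Part (3) holds because connecting maps and contractions are $\Hh^\bullet(L,\Oo_L)$-linear up to sign.

For (2), choose local sections $v_\alpha$ and $v'_\alpha$ of $T_X|_L$ such that $\sigma(v_\alpha,-)$ and $\sigma(v'_\alpha,-)$ restrict to $a$ and $a'$ on $T_L$. The cocycles $v_\beta-v_\alpha$ and $v'_\beta-v'_\alpha$ take values in $T_L$ and represent $\delta(a)$ and $\delta(a')$. We have
\[
\sigma(v_\beta,v'_\beta)-\sigma(v_\alpha,v'_\alpha)=a(v'_\beta-v'_\alpha)-a'(v_\beta-v_\alpha),
\]
so the right side is a coboundary.
\end{proof}

\subsection{Moduli of bundles as Lagrangians}\label{construction}

Let $S$ be a projective K3 or abelian surface with $\mathrm{NS}(S)=\Z H$, where $H$ is ample and $H^2=2g-2$. We assume $g\ge2$ in the first case and $g\ge6$ in the second. Let $B\subset|H|$ be the open set of smooth curves and let $m=\dim B$. Thus $m=g$ for a K3 surface and $m=g-2$ for an abelian surface.

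Fix coprime integers $r\ge2$ and $d$. Let $M$ be the moduli space of $H$-semistable sheaves on $S$ with Mukai vector $(0,rH,d+r(1-g))$. All these sheaves are stable, by coprimality and since $\mathrm{NS}(S)=\Z H$. By Mukai \cite{Muk84}, $M$ is a smooth projective variety of dimension $2r^2(g-1)+2$. It has a symplectic form given by the Yoneda product followed by the trace.

If $S$ is a K3 surface, we put $X=M$ and $n=r^2(g-1)+1$. If $S$ is abelian, the Albanese map of $M$ records the determinants of a sheaf and of its Fourier--Mukai transform. We then let $X$ be a fibre on which the determinant of the sheaf is $\Oo_S(rH)$, and put $n=r^2(g-1)-1$.

\begin{theorem}[Yoshioka {\cite[Theorems 0.1, 0.2 and 8.1]{Yos01}}]
The variety $X$ is a projective hyperk\"ahler manifold of dimension $2n$. It is of $\mathrm{K3}^{[n]}$-type if $S$ is a K3 surface, and of generalised Kummer type if $S$ is abelian.
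\end{theorem}

For $C\in B$, let $M_C$ be the moduli space of stable bundles of rank $r$ and degree $d$ on $C$. Pushing forward to $S$ defines a morphism $M_C\to M$. It is injective on points and on tangent spaces, hence a closed embedding.

\begin{definition}
We put $L_C=M_C\cap X$.
\end{definition}

Let $J$ be the kernel of $\mathrm{Jac}(C)\to\mathrm{Alb}(S)$. By the Lefschetz theorem, $\Hh_1(C,\Z)\to\Hh_1(S,\Z)$ is onto, so $J$ is an abelian variety of dimension $m$.

\begin{lemma}\label{family}
The variety $L_C$ is the preimage of a translate of $J$ under $\det:M_C\to\mathrm{Pic}^d(C)$. The varieties $L_C$ form a smooth family of connected Lagrangian submanifolds of $X$ over $B$. The characteristic map $T_CB\to\Hh^0(L_C,\Nn)$ of this family is an isomorphism.
\end{lemma}

\begin{proof}
The first assertion is trivial for a K3 surface. Let $S$ be abelian. In the Grothendieck group of $S$, a bundle on $C$ has class $r[\Oo_C]$ plus the class of a divisor on $C$ representing its determinant. So the determinant of its Fourier--Mukai transform is given, up to a constant, by the sum in $S$ of this divisor. This proves the first assertion.

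The determinant is a smooth morphism whose fibres are Fano manifolds of dimension $(r^2-1)(g-1)$ \cite{Ram73}. Hence the $L_C$ form a smooth projective family of connected manifolds of dimension $n$, and $h^0(\Omega^1_{L_C})=m$. On the tangent space at a bundle $E$, Mukai's form factors through $\Ext^2_C(E,E)=0$. So $L_C$ is Lagrangian and $h^0(\Nn)=m$.

It remains to show that the characteristic map is injective. The Fitting support morphism $X\to|rH|$ maps $L_C$ to the point $rC$. So a tangent vector with zero normal field is killed by the differential of the map $C\mapsto rC$. This map is an immersion.
\end{proof}

\begin{lemma}\label{spin}
The canonical bundle of $L_C$ has a square root.
\end{lemma}

\begin{proof}
The normal bundle of $L_C$ in $M_C$ is trivial, so it suffices to show that $c_1(M_C)$ is divisible by $2$ in $\Hh^2(M_C,\Z)$. This group is torsion-free, since $M_C$ is fibred over a torus with simply connected fibres. Let $\Ee$ be a universal bundle on $C\times M_C$ and let $\pi$ be the projection to $M_C$. Then $T_{M_C}=\mathrm R^1\pi_*\send(\Ee)$, and Grothendieck--Riemann--Roch gives
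\[
c_1(M_C)=\pi_*c_2(\send(\Ee))=2r\,\pi_*c_2(\Ee)-(r-1)\,\pi_*\big(c_1(\Ee)^2\big).
\]
Write $c_1(\Ee)=d[\mathrm{pt}]\otimes1+\sum e_j\otimes f_j+1\otimes x$, with $e_j$ and $f_j$ of degree $1$. The square of each summand is killed by $\pi_*$, so $\pi_*(c_1(\Ee)^2)$ is even.
\end{proof}

\subsection{Cohomology and periods}

Write $L=L_C$ and let $Y\subset L$ be a fibre of the determinant. Tensor product defines an \'etale Galois cover $Y\times J\to L$ whose group is the $r$-torsion of $J$. We need the following classical facts.

\begin{theorem}[\cite{Ram73}, \cite{NR75}, \cite{HN75}; see also {\cite[\S9]{AB83}}]\label{classical}
The moduli space $Y$ is a Fano manifold with $b_2(Y)=1$. The class $c_2(\send(\Ee))\in\Hh^4(C\times Y,\Q)$ induces an isomorphism $\Hh^1(C,\Q)\to\Hh^3(Y,\Q)$. The $r$-torsion of $\mathrm{Jac}(C)$ acts trivially on $\Hh^\bullet(Y,\Q)$.
\end{theorem}

We get an identification of algebras, compatible with Hodge structures,
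\begin{equation}\label{kunneth}
\Hh^\bullet(L,\C)=\Hh^\bullet(J,\C)\otimes\Hh^\bullet(Y,\C)=\wedge^\bullet V\otimes\wedge^\bullet\overline V\otimes\Hh^\bullet(Y,\C).
\end{equation}
Since $Y$ is Fano, we have $\Hh^\bullet(L,\Oo_L)=\wedge^\bullet V$ and $\Hh^0(L,\Omega_L^\bullet)=\wedge^\bullet\overline V$. The class $h=c_1(L)$ is ample on $Y$ and spans $\Hh^2(Y,\C)$. Finally,
\[
\Hh^3(Y,\C)=U\oplus W,\qquad U=\Hh^1(Y,\Omega^2_Y),\qquad W=\Hh^2(Y,\Omega^1_Y).
\]

\begin{lemma}\label{phi}
There is an injective linear map $\varphi:\Hh^1(L,\C)\to\Hh^3(Y,\C)\subset\Hh^3(L,\C)$ such that $\varphi(\overline V)\subset U$, $\varphi(V)\subset W$ and $\mu_a\varphi=\varphi\mu_a$ for all $a\in\overline V$.
\end{lemma}

\begin{proof}
The determinant identifies $\Hh^1(L)$ with $\Hh^1(C)/\Hh^1(S)$, hence with the orthogonal complement of $\Hh^1(S)$ in $\Hh^1(C)$. Let $\varphi:\Hh^1(L)\to\Hh^3(L)$ be induced by the correspondence $c_2(\send(\Ee))$ on $C\times L$. The pull-back of $\send(\Ee)$ to $C\times Y\times J$ comes from $C\times Y$. So $\varphi$ lands in $\Hh^3(Y)$, and it is injective by Theorem \ref{classical}.

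The bundle $\send(\Ee)$ is defined over all of $B$. Hence $\varphi$ is a morphism of variations of Hodge structure of type $(1,1)$. By Lemma \ref{family}, every $a\in\overline V$ is the normal field of a tangent vector to $B$. So $\varphi$ commutes with $\mu_a$ by Griffiths' theorem.
\end{proof}

\begin{lemma}\label{periods}
For general $C\in B$, there exist $a,a'\in\overline V$ with $\mu_aa'\neq0$.
\end{lemma}

\begin{proof}
Otherwise the Hodge filtration of $\Hh^1(L_C)$ is flat over $B$. The monodromy then preserves a lattice and a positive definite Hermitian form, so it is finite. The monodromy on $\Hh^1(C)=\Hh^1(L_C)\oplus\Hh^1(S)$ is then finite too.

Now $|H|$ contains a curve whose only singularity is a node. If $g=2$, then $S$ is a double plane branched along a smooth sextic, and we take the preimage of a general tangent line. In the other cases $H$ is very ample by \cite{SD74} and \cite{Rei88}, and we take a singular member of a Lefschetz pencil. This curve is irreducible because $\mathrm{NS}(S)=\Z H$. Its vanishing cycle is therefore non-zero in homology, and the Picard--Lefschetz transformation has infinite order. This is a contradiction.
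\end{proof}

\section{Degeneration and formality}\label{sec3}

From now on, $C$ is as in Lemma \ref{periods}, $L=L_C$, and $\Ll$ is a line bundle on $L$ with $c_1(\Ll)=s\,c_1(K_L)$. We let $A$ be the filtered model of $\RHom_X(i_*\Ll,i_*\Ll)$ from \S\ref{model}.

\subsection{The second page}

An ample class of $X$ pulls back to an ample class on $Y\times J$. After rescaling, its restriction to $L$ is
\[
\omega=h+\xi,
\]
where $\xi\in V\otimes\overline V$ is non-degenerate. Choose bases $u_1,\dots,u_m$ of $V$ and $a_1,\dots,a_m$ of $\overline V$ such that $\xi=\sum_j u_ja_j$. Put $\mu_j=\mu_{a_j}$ and
\[
D=\sum_{j}u_j\mu_j.
\]
This is a derivation of degree $1$ of $\Hh^\bullet(L,\C)$.

\begin{proposition}\label{secondpage}
On each $\E_2^{p,q}$ we have $\dd_2=\pm(s-\frac12)D$. The derivation $D$ kills $V$, $\overline V$, $h$ and $\varphi(V)$, while
\begin{equation}\label{dphi}
D\varphi(a_k)=\sum_ju_j\,\varphi(\mu_ja_k)\in V\otimes W.
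\end{equation}
The right side is non-zero for some $k$.
\end{proposition}

\begin{proof}
Since $c_1(K_L)=-h=\xi-\omega$, we have
\[
c_1(\Ll)-\tfrac12c_1(\Nn)=(s-\tfrac12)(\xi-\omega).
\]
The formula for $\dd_2$ follows from Theorem \ref{d2proof} and parts (1) and (3) of Lemma \ref{kslemma}.

The classes $h$ and $\omega$ are flat over $B$ and remain of type $(1,1)$. So every $\mu_j$ kills $h$, $\omega$ and $\xi$. It kills $V$ for degree reasons, and hence $\varphi(V)$ by Lemma \ref{phi}. Next, Lemma \ref{kslemma}(2) gives
\[
Da_k=\sum_ju_j\,\mu_ja_k=\sum_ju_j\,\mu_ka_j=\mu_k\xi=0.
\]
Formula \eqref{dphi} follows from Lemma \ref{phi}. The last assertion follows from Lemma \ref{periods}, the injectivity of $\varphi$ and \eqref{kunneth}.
\end{proof}

\begin{corollary}\label{nondegenerate}
If $s\neq1/2$, then $\dd_2:\E_2^{1,2}\to\E_2^{3,1}$ is non-zero, and $\dim\Hh^3(A)<b_3(L)$.\qed
\end{corollary}

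We shall also need to know that no differential enters the row $q=0$.

\begin{lemma}\label{rowzero}
The algebra homomorphism $\wedge^\bullet V=\Hh(\F_0A)\to\Hh(A)$ is injective.
\end{lemma}

\begin{proof}
The classes $a_k$ and $h$ lie in the row $q=1$ and are killed by $\dd_2$. So they lift to $\tilde a_k\in\F_1\Hh^1(A)$ and $\tilde h\in\F_1\Hh^2(A)$. The element
\[
u_1\cdots u_m\,\tilde a_1\cdots\tilde a_m\,\tilde h^{\,n-m}\in\F_n\Hh^{2n}(A)
\]
has symbol $\pm u_1\cdots u_ma_1\cdots a_mh^{n-m}$. This is non-zero in $\E_2^{n,n}$ by \eqref{kunneth}, and $\E_2^{n,n}=\E_\infty^{n,n}$ for degree reasons. Hence $u_1\cdots u_m\neq0$ in $\Hh(A)$. But every non-zero ideal of $\wedge^\bullet V$ contains $\wedge^mV$.
\end{proof}

\subsection{A matric Massey product}

In this subsection only, $A$ is an arbitrary dg algebra. Suppose given classes $u_1,\dots,u_m\in\Hh^1(A)$ and a symmetric matrix of classes $t_{jk}\in\Hh^3(A)$ such that
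\[
u_ju_k+u_ku_j=0\quad\text{for all }j,k,\qquad\sum_ju_jt_{jk}=0\quad\text{for all }k.
\]
Choose representing cocycles, denoted by the same letters, with $t_{jk}=t_{kj}$. Choose cochains $v_{jk}=v_{kj}\in A^1$ and $\psi_k\in A^3$ such that
\begin{equation}\label{system}
\dd v_{jk}=\tfrac12(u_ju_k+u_ku_j),\qquad\dd\psi_k=\sum_ju_jt_{jk}.
\end{equation}
By the symmetry of $t$, the element
\begin{equation}\label{z}
z=\sum_ku_k\psi_k+\sum_{j,k}v_{jk}t_{jk}
\end{equation}
is a cocycle.

\begin{definition}
We denote by $\langle u,u,t\rangle$ the class of $z$ in
\[
\Hh^4(A)\Big/\Big(\sum_ku_k\Hh^3(A)+\sum_{j,k}\Hh^1(A)t_{jk}\Big).
\]
\end{definition}

This is a triple matric Massey product in the sense of May \cite{May69}. We check the one property that we use.

\begin{lemma}\label{massey}
The class $\langle u,u,t\rangle$ does not depend on the choices made. It vanishes if $A$ is formal.
\end{lemma}

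\begin{proof}
Changing $\psi_k$ and $v_{jk}$ by cocycles does not change the class in the quotient.

Suppose we replace $t_{jk}$ by $t_{jk}+\dd e_{jk}$, with $e$ symmetric. We may replace $\psi_k$ by $\psi_k-\sum_ju_je_{jk}$, and then $z$ changes by $-\dd\sum v_{jk}e_{jk}$.

Suppose we replace $u_k$ by $u'_k=u_k+\dd f_k$. We may add $\sum_jf_jt_{jk}$ to $\psi_k$ and add the symmetrisation of $f_ku_j-u'_kf_j$ to $v_{jk}$. Then $z$ changes by $\dd\sum f_k\psi_k$.

It follows that the class is preserved by quasi-isomorphisms. If the differential of $A$ is zero, we can take $v_{jk}=0$ and $\psi_k=0$.
\end{proof}

\subsection{Formality}

We return to the filtered algebra $A$ of $\Ll$. The Massey product will be read off from $\dd_2$, in the spirit of Moss' convergence theorem \cite{Mos70}. We argue directly with cochains.

\begin{proposition}\label{nonformal}
If $s\neq1/2$, then $A$ is not formal.
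\end{proposition}

\begin{proof}
We first construct a system \eqref{system}. Represent the basis of $V$ by cocycles $u_k\in\F_0A^1$. As $\Hh(\F_0A)=\wedge^\bullet V$, we can choose the cochains $v_{jk}$ in $\F_0A^1$.

By Proposition \ref{secondpage}, there is a constant $\kappa\neq0$ such that, in the algebra $\E_2$,
\[
\dd_2\varphi(a_k)=\sum_ju_jw_{jk},\qquad w_{jk}=\kappa\,\varphi(\mu_ja_k)\in W\subset\E_2^{2,1}.
\]
We have $w_{jk}=w_{kj}$ by Lemma \ref{kslemma}(2). Moreover $\dd_2w_{jk}=0$, since $w_{jk}\in\varphi(V)$. Hence the $w_{jk}$ lift to cocycles $t_{jk}=t_{kj}\in\F_1A^3$.

Lift $\varphi(a_k)\in\E_2^{1,2}$ to a cochain $\psi_k\in\F_2A^3$ with $\dd\psi_k\in\F_1A^4$. The cocycles $\dd\psi_k$ and $\sum_ju_jt_{jk}$ have the same class in $\Hh^4(\F_1A/\F_0A)$. So after changing $\psi_k$ by an element of $\F_1A^3$, we have
\[
\dd\psi_k=\sum_ju_jt_{jk}+\zeta_k
\]
for cocycles $\zeta_k\in\F_0A^4$.

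We now remove the terms $\zeta_k$. The cochain \eqref{z} satisfies $\dd z=-\sum_ku_k\zeta_k$. By Lemma \ref{rowzero}, it follows that $\sum_ku_k\wedge[\zeta_k]=0$ in $\wedge^5V$. The Koszul complex
\[
\mathrm{Sym}^2V\otimes\wedge^3V\to V\otimes\wedge^4V\to\wedge^5V
\]
is exact in the middle. Applying this to $\sum u_k\otimes[\zeta_k]$, we find cocycles $t'_{jk}=t'_{kj}\in\F_0A^3$ such that $\zeta_k-\sum_ju_jt'_{jk}$ is exact in $\F_0A$. Replace $t$ by $t+t'$ and change $\psi_k$ by a suitable element of $\F_0A^3$. Then \eqref{system} holds, and $t_{jk}$ and $\psi_k$ still lift $w_{jk}$ and $\varphi(a_k)$.

The cocycle $z$ lies in $\F_2A$, and its second sum lies in $\F_1A$. Hence $[z]\in\F_2\Hh^4(A)$ has symbol $\sum_ku_k\varphi(a_k)$.

Suppose that $A$ is formal. By Lemma \ref{massey}, we can write
\begin{equation}\label{decomposable}
[z]=\sum_ku_kx_k+\sum_{j,k}y_{jk}[t_{jk}],\qquad x_k\in\Hh^3(A),\quad y_{jk}\in\Hh^1(A).
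\end{equation}
We are going to compare symbols. No differential enters the columns $p=0$ and $p=1$, so $\E_\infty^{p,q}\subset\E_2^{p,q}$ for $p\le1$. The only differential entering $\E^{2,2}$ is $\dd_2$ on $\E_2^{0,3}=\wedge^3\overline V$. It vanishes by Proposition \ref{secondpage}, so $\E_\infty^{2,2}\subset\E_2^{2,2}$ as well.

We have $\Hh^1(A)=\F_1\Hh^1(A)$ and $\Hh^3(A)=\F_3\Hh^3(A)$. Thus \eqref{decomposable} shows that $\sum u_kx_k\in\F_2\Hh^4(A)$, so its symbol in $\E_2^{1,3}$ is zero. By \eqref{kunneth}, the product $V\otimes\E_2^{0,3}\to\E_2^{1,3}$ is injective. Hence the symbol of each $x_k$ in $\E_2^{0,3}$ is zero, that is, $x_k\in\F_2\Hh^3(A)$.

Let $\bar x_k\in\E_2^{1,2}$ and $\bar y_{jk}\in\E_2^{0,1}=\overline V$ be the symbols of $x_k$ and $y_{jk}$. Then \eqref{decomposable} gives
\begin{equation}\label{symbols}
\sum_ku_k\varphi(a_k)=\sum_ku_k\bar x_k+\sum_{j,k}\bar y_{jk}w_{jk}
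\end{equation}
in $\E_2^{2,2}$. By \eqref{kunneth}, we have
\begin{equation}\label{e12}
\E_2^{1,2}=U\oplus h\overline V\oplus\big(V\otimes\wedge^2\overline V\big).
\end{equation}
Project \eqref{symbols} to the K\"unneth summand $V\otimes U$. The last sum lies in $\overline V\otimes W$ and disappears. We find that $\varphi(a_k)$ is the $U$-component of $\bar x_k$.

Now $\dd_2\bar x_k=0$, since $\bar x_k$ is a symbol. Also $\dd_2$ vanishes on the last two summands of \eqref{e12}, by Proposition \ref{secondpage}. Therefore $\dd_2\varphi(a_k)=0$ for all $k$. This contradicts the last assertion of Proposition \ref{secondpage}.
\end{proof}

For the remaining exponent, we use the following result.

\begin{theorem}[Mladenov \cite{Mla24}]\label{mladenov}
Let $i:L\hookrightarrow X$ be a compact K\"ahler Lagrangian in a holomorphic symplectic manifold, and let $K_L^{1/2}$ be a square root of its canonical bundle. Then $\RHom_X(i_*K_L^{1/2},i_*K_L^{1/2})$ is quasi-isomorphic, as a dg algebra, to $\Hh^\bullet(L,\C)$.
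\end{theorem}

\begin{theorem}\label{mainproof}
Let $X$ be as in \S\ref{construction} and let $C\in B$ be general. Then $L=L_C$ is a connected spin Lagrangian in $X$, and the four conditions of Theorem \ref{main} are equivalent.
\end{theorem}

\begin{proof}
The first assertion is Lemmas \ref{family} and \ref{spin}. If $s\neq1/2$, then conditions (1), (2) and (3) all fail, by Proposition \ref{nonformal} and Corollary \ref{nondegenerate}.

Let $s=1/2$. Then $\Ll=K_L^{1/2}\otimes\mathscr P$ for a line bundle $\mathscr P$ with trivial rational first Chern class. Such a bundle is flat, so it extends to a holomorphic line bundle on an analytic tubular neighbourhood of $L$. By GAGA, the derived endomorphism algebra of a sheaf supported on $L$ can be computed on this neighbourhood. There it is unchanged by tensoring with a line bundle. Theorem \ref{mladenov} now gives (1) and (3), and (2) follows by counting dimensions.
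\end{proof}

\begin{remark}\label{unobstructed}
The sheaf $i_*\Ll$ is stable, as it has rank one on an irreducible smooth support. By Proposition \ref{secondpage}, its space of first order deformations is an extension of $\overline V$ by $V$. For $\Ll=\Oo_L$, Lemma \ref{family} shows that the smooth family of pairs $(L_C,\mathscr P)$, with $C\in B$ and $\mathscr P\in\mathrm{Pic}^0(L_C)$, realises all of them. So $\Oo_L$ has unobstructed deformations.
\end{remark}

\subsection{The smallest example}

\begin{proposition}\label{smallproof}
Let $S$ be a very general K3 surface of degree $2$, let $r=2$ and let $C\in B$ be general. Then $X$ is of $\mathrm{K3}^{[5]}$-type, and the Poincar\'e polynomials of $\Hh^\bullet(L,\C)$ and $\Ext^\bullet_X(\Oo_L,\Oo_L)$ are, respectively,
\[
(1+t)^4(1+t^2+4t^3+t^4+t^6)\quad\text{and}\quad(1+t)^4(1+t^2+2t^3+t^4+t^6).
\]
In particular, $b_3(L)=12$ and $\dim\Ext_X^3(\Oo_L,\Oo_L)=10$.
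\end{proposition}

\begin{proof}
Here $g=m=2$ and $Y$ is a threefold. By Theorem \ref{classical}, $\Hh^\bullet(Y,\C)$ is spanned by $1,h,h^2,h^3$ and the planes $U=\varphi(\overline V)$ and $W=\varphi(V)$. This gives the first polynomial.

We claim that the period map of $B$ is an immersion at $C$. Let $S$ be branched along $f(x,y,z)=0$ and let $C$ lie over the line $z=0$. Moving this line to $z=\epsilon\ell(x,y)$ changes the binary sextic $f|_{z=0}$ by $\epsilon\ell\,\partial_zf|_{z=0}$. The space $\Hh^1(C,T_C)$ is the degree $6$ part of the Jacobian ring of this binary sextic. If $f\equiv x^6+y^6+x^3y^2z$ modulo $z^2$, we obtain the classes $x^4y^2$ and $x^3y^3$, which are independent modulo $(x^5,y^5)$. Independence is an open condition on $f$, so the claim follows from the infinitesimal Torelli theorem in genus $2$.

Write $\mu_ja_k=\sum_lc_{jkl}u_l$. The tensor $c$ is symmetric in $j,k$ by Lemma \ref{kslemma}(2), and in $k,l$ because $\mu_j\xi=0$. By the claim, it has rank $2$ with respect to its first index, hence with respect to each index. By \eqref{dphi}, it follows that
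\[
D:U\to V\otimes W\quad\text{and}\quad D:V\otimes U\to\wedge^2V\otimes W
\]
both have rank $2$. The derivation $D$ is linear over $\wedge^\bullet\overline V$. It vanishes on $\wedge^2V\otimes U$, on $\wedge^\bullet V\otimes W$ and on $\wedge^\bullet V\otimes\C[h]$. Passing from $\E_2$ to $\E_3$ therefore subtracts
\[
(1+t)^2\cdot(2t^3+2t^4)\cdot(1+t)=2t^3(1+t)^4
\]
from the Poincar\'e polynomial.

Finally, $\E_3$ is generated as an algebra by $V$, $\overline V$, $h$ and the cohomology of $\wedge^\bullet V\otimes(U\oplus W)$. These generators lie in the rows $q\le2$. A higher differential on them could only land in the row $q=0$, which Lemma \ref{rowzero} excludes. Hence $\E_3=\E_\infty$.
\end{proof}

\end{document}
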